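# A short proof that graphs of constant edge-connectivity and large minimum degree decompose into paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bensmail, Harutyunyan, Le and Thomassé proved that every 24-edge-connected graph of sufficiently large minimum degree decomposes into paths of length $\ell$ and at most one shorter path. We give a deterministic proof of about two pages. It works for edge-connectivity 19 and minimum degree $5\ell^9$. A separate short argument proves their companion theorem on eulerian graphs.

## 1. Introduction

Graphs are finite and simple. The length of a path is its number of edges, and a decomposition of a graph is a partition of its edge set. We prove the following.

**Theorem 1.** *Let $\ell\ge 2$. Every 19-edge-connected graph with minimum degree at least $5\ell^9$ decomposes into paths of length $\ell$ and at most one shorter path.*

### Previous results

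Barát and Thomassen [1] conjectured that, for every tree $T$, every sufficiently edge-connected graph whose size is divisible by $|E(T)|$ decomposes into copies of $T$. After partial results of Thomassen, Botler, Mota, Oshiro and Wakabayashi [4] proved this for paths. Bensmail, Harutyunyan, Le, Merker and Thomassé [2] proved it for all trees. Hasanvand [7] showed that edge-connectivity linear in $|E(T)|$ suffices if the minimum degree is exponential.

For paths, constant edge-connectivity is enough. This is the main theorem of Bensmail, Harutyunyan, Le and Thomassé [3], which is Theorem 1 with 24 in place of 19 and an unspecified $d_\ell$ in place of $5\ell^9$. Their proof has three parts:

- a random construction of paths with few mutual intersections, analysed with McDiarmid's inequality and the Local Lemma;
- four successive inductive constructions of "path-trees";
- Jackson's theorem on Euler tours with forbidden transitions.

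As written, it needs $d_\ell$ to be at least exponential in $\ell$.

Klimošová and Thomassé [10] lowered 24 to the optimal value 3. Their proof is longer and builds on the methods of [3]. They remark that there should be a substantially simpler way to prove non-optimal connectivity bounds.

### What is new

The main contribution is the proof. We first decompose the graph into *trails* of length $\ell$, ignoring repeated vertices, and remove the repetitions afterwards. Three observations make this short.

1. Each vertex can be given its own copy of any fixed rooted tree by a greedy algorithm (Lemma 3).
2. A bounded number of reserved paths at each vertex can repair any number of self-intersecting trails (Lemma 4). Together with the first observation, this replaces the random construction and Jackson's theorem.
3. A single exchange with a three-legged tree replaces a trail of even length by one of length divisible by $\ell$ (Section 4). This replaces the path-tree inductions.

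The proof also gives a polynomial degree bound, which to my knowledge is new for constant edge-connectivity. It does not reach the optimal connectivity of [10]. Section 5, which is not needed for Theorem 1, lowers the degree bound to $12\ell^3+10$ and treats eulerian graphs.

Several ideas are borrowed. From [3] I take the plan of correcting parities and then cutting up an Euler trail, and the method of finding spanning trees that leave large degrees behind. The use of a maximum cut goes back to Thomassen [13]. Obtaining a spanning trail from two spanning trees is Jaeger's argument [9]. Passing from trails to paths by exchanges appears in [4], and a position-by-position repair using reserved copies appears in [2], where the reserve is built probabilistically. The colouring in Lemma 3 is de Werra's equitable colouring.

## 2. Classical tools

A *trail* is a walk $v_0v_1\dots v_r$ with no repeated edge; its vertex in *position* $i$ is $v_i$. An orientation is *balanced* if in-degree and out-degree differ by at most one at every vertex. The proof of Theorem 1 quotes only the following results.

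- **Euler.** A connected graph with at most two vertices of odd degree has a trail through all its edges. Every graph has a balanced orientation.
- **König.** A bipartite graph of maximum degree at most $m$ has a proper edge-colouring with $m$ colours.
- **Nash-Williams [12].** Every $2t$-edge-connected graph has a balanced orientation in which at least $t$ edges enter each nonempty proper subset of the vertices.
- **Edmonds [5].** A digraph in which at least $t$ edges enter each nonempty proper subset of the vertices has $t$ edge-disjoint spanning arborescences. These are spanning trees in which every vertex has in-degree at most one.

We use the following fact twice.

**Parity fact.** *Let $F$ be a forest and $X\subseteq V(F)$. There is $J\subseteq E(F)$ such that, with at most one exception in each component, a vertex has odd degree in $J$ if and only if it lies in $X$.*

To see this, root each component and take the symmetric difference of the paths from the vertices of $X$ to their roots.

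## 3. Three lemmas

The *end graph* of a family of trails in $G$ has vertex set $V(G)$ and one edge $uv$ for each trail from $u$ to $v$.

**Lemma 2.** *Every 19-edge-connected graph $G$ with at least two vertices contains the following, all pairwise edge-disjoint:*

- *a spanning tree $T$;*
- *a family $\mathcal Q$ of trails of even length, with distinct last vertices, whose end graph is a forest with two components;*
- *a spanning subgraph $H$ with $\delta(H)\ge\lfloor\delta(G)/2\rfloor-5$.*

*Proof.* Let $(V_1,V_2)$ be a maximum cut, and let $B$ be the spanning bipartite subgraph formed by its edges. For every vertex set $U$, at least half of the edges between $U$ and its complement lie in $B$. Otherwise, moving every vertex of $U$ to the other side would give a larger cut. So $B$ is 10-edge-connected.

By the theorems of Nash-Williams and Edmonds, some balanced orientation of $B$ contains five edge-disjoint spanning arborescences $T,T_1,T_1',T_2,T_2'$. At a vertex $v$ they use at most 5 incoming edges and at most $\lceil d_G(v)/2\rceil$ outgoing edges. Let $H$ consist of all other edges of $G$.

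Let $i\in\{1,2\}$. By the parity fact, we can add edges of $T_i'$ to $T_i$ so that at most one vertex has odd degree. The resulting graph has an Euler trail $W_i$, which visits every vertex. Mark the first occurrence on $W_i$ of each vertex of $V_i$, and put the segments between consecutive marks into $\mathcal Q$. These segments have even length because $B$ is bipartite. Their last vertices are distinct. The end graph of $\mathcal Q$ consists of a path spanning $V_1$ and a path spanning $V_2$. ∎

**Lemma 3.** *Let $k\ge1$, let $S$ be a rooted tree with at most $k$ edges, and let $H$ be a graph with $\delta(H)\ge 2k^2(k+1)$. Then $H$ contains pairwise edge-disjoint copies $S_v$ of $S$, one for each $v\in V(H)$, with $S_v$ rooted at $v$.*

*Proof.* Put $m=1+2+\dots+k$ and $q_v=\lfloor d_H(v)/(2m)\rfloor$, so that $q_v\ge 2k$. In a balanced orientation of $H$, each vertex $v$ has at least $mq_v$ outgoing edges and at most $m(q_v+1)$ incoming edges.

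At each vertex, split the outgoing edges into groups of size $m$ and at most one smaller group. Do the same with the incoming edges. Every edge joins an outgoing group to an incoming group. So by König's theorem we can colour the edges with $m$ colours, with no colour repeated in a group. Each colour then appears on at least $q_v$ edges leaving $v$ and on at most $q_v+1$ edges entering $v$.

Partition the edges into sets $E_1,\dots,E_k$, where $E_j$ is the union of $j$ colour classes. Then at least $jq_v$ edges of $E_j$ leave $v$, and at most $j(q_v+1)$ enter it.

List the vertices of $S$ as $x_0,x_1,\dots$, with the root first and each other vertex after its parent. Start $S_v$ by placing $x_0$ at $v$. In round $j=1,2,\dots$ we place $x_j$ in all the copies, one copy at a time, as follows. Let $x_i$ be the parent of $x_j$, and let $u$ be its image in the current copy. Choose an unused edge of $E_j$ from $u$ to a vertex outside this copy, and place $x_j$ there.

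We check that such an edge exists. An edge of $E_j$ leaving $u$ can have been used only in this round, by another copy that has $x_i$ at $u$. If $i=0$, there is no such copy. If $i\ge1$, each such copy entered $u$ along its own edge of $E_i$, so there are at most $i(q_u+1)\le (j-1)(q_u+1)$ of them. Also, at most $j-1$ edges lead from $u$ to vertices of the current copy. The number of choices is therefore at least
$$jq_u-(j-1)(q_u+1)-(j-1)=q_u-2(j-1)>0. \qquad ∎$$

Fix $\ell\ge2$. An *$i$-fan at $v$* is a set of $\ell$ paths of length $\ell$ that all have $v$ in position $i$ and are otherwise vertex-disjoint.

**Lemma 4.** *Suppose that a decomposition of $G$ into trails of length at most $\ell$ contains an $i$-fan at $v$ for every vertex $v$ and every $2\le i\le \ell-1$, and that no trail belongs to two of these fans. Then $G$ has a decomposition into paths with the same multiset of lengths.*

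*Proof.* Call a trail *$i$-good* if its vertices in positions at most $i$ are distinct. Every trail is 2-good, since $G$ is simple. We proceed in stages $i=2,\dots,\ell-1$. At the start of stage $i$, all trails are $i$-good and the $j$-fans with $j\ge i$ are untouched. We make all trails $(i+1)$-good without touching the $j$-fans with $j>i$.

Split each trail of length greater than $i$ into its *prefix*, formed by its first $i$ edges, and its *tail*, formed by the rest. Our only operation in this stage is to swap the tails of two trails whose prefixes end at the same vertex. This preserves the multiset of lengths. It also preserves the set of prefixes, so the prefixes of the $i$-fans stay available throughout the stage.

Suppose that $P=v_0v_1\dots$ is not $(i+1)$-good. Put $v=v_i$ and $w=v_{i+1}$, so that $w$ lies on the prefix of $P$. Consider the $\ell$ current trails whose prefixes come from the $i$-fan at $v$.

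- At most one of them has $w$ on its prefix, since these prefixes meet only in $v$.
- At most $i-1$ of them have their vertex in position $i+1$ on the prefix of $P$. Indeed, their tails start with distinct edges at $v$, and none starts with the prefix edge $vv_{i-1}$. This leaves only the edges from $v$ to $v_0,\dots,v_{i-2}$.

As $1+(i-1)<\ell$, one of these trails, say $R$, is of neither kind. In particular $R\ne P$. Swap the tails of $P$ and $R$. Both new trails are $(i+1)$-good, so the number of trails that are not $(i+1)$-good decreases. Repeat until there are none.

A member of a $j$-fan with $j>i$ is never chosen as $P$, since it is a path. It is never chosen as $R$, since its prefix does not come from an $i$-fan. This completes stage $i$. At the end every trail is $\ell$-good, and hence is a path. ∎

## 4. Proof of Theorem 1

For $0\le s<\ell$, an *$s$-tripod at $v$* consists of three paths that start at a common vertex $c$ and are otherwise disjoint. They have lengths $s$, $s$ and $\ell-s$, and end at $v$, $y$ and $z$ respectively. When $s=0$ we have $v=c=y$.

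**Step 1: reserve fans and tripods.** Take $T$, $\mathcal Q$ and $H$ from Lemma 2. Let $S$ be the tree formed by one $i$-fan for each $2\le i\le\ell-1$ and one $s$-tripod for each $0\le s<\ell$, all at a common root and otherwise disjoint. It has at most $(\ell-2)\ell^2+\ell\cdot2\ell=\ell^3$ edges. With $k=\ell^3\ge8$ we have
$$\delta(H)\ge\lfloor 5k^3/2\rfloor-5\ge 2k^2(k+1).$$
So Lemma 3 gives every vertex its own fans and tripods in $H$, all pairwise edge-disjoint.

**Step 2: make the lengths in $\mathcal Q$ divisible by $\ell$.** Treat the original members of $\mathcal Q$ one at a time. Let $Q$ run from $u$ to $v$. Its length $|Q|$ is even, so there is $0\le s<\ell$ such that $\ell$ divides $|Q|+2s$. The $s$-tripod at $v$ provides three trails whose lengths are divisible by $\ell$:

- from $u$ to $y$, the trail $Q$ followed by the path from $v$ through $c$ to $y$, of length $|Q|+2s$;
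- from $y$ to $z$, the path through $c$, of length $\ell$;
- from $z$ to $v$, the path through $c$, of length $\ell$.

Delete $Q$ from $\mathcal Q$. The end graph is now a forest with three components, and $u$ and $v$ lie in different ones. So two consecutive terms of the sequence $u,y,z,v$ lie in different components. Add the corresponding trail to $\mathcal Q$. The end graph is again a forest with two components.

The original trails have distinct last vertices, so no tripod is used twice. Thus the final family $\mathcal Q$ consists of edge-disjoint trails of lengths divisible by $\ell$, and these use no edge of $T$ or of a fan.

**Step 3: cut and repair.** Let $G'$ be $G$ without the edges of the fans. Deleting the edges of a trail of $\mathcal Q$ changes the parity of the degree exactly at its two ends. Apply the parity fact to the end graph of $\mathcal Q$, with $X$ the set of odd-degree vertices of $G'$. This gives a subfamily $\mathcal J\subseteq\mathcal Q$ whose deletion from $G'$ leaves at most two vertices of odd degree. The remaining graph contains $T$, so it is connected and has an Euler trail $W$.

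Cut $W$ and the members of $\mathcal J$ into consecutive pieces of length $\ell$. Only the last piece of $W$ can be shorter. These pieces and the paths of the fans decompose $G$, and Lemma 4 turns this into the required decomposition into paths. ∎

## 5. Complements

### 5.1 Better constants

**For odd $\ell$, edge-connectivity 4 suffices in Theorem 1.** Apply the theorems of Nash-Williams and Edmonds to $G$ itself to get two arborescences $T$ and $T'$. Let $H$ consist of the remaining edges. Let $\mathcal Q$ be the set of directed edges of $T'$, viewed as trails of length 1. They have distinct last vertices, and their end graph is a spanning tree. Now follow Section 4 with $s=(\ell-1)/2$. Each exchange keeps the end graph a spanning tree.

**Minimum degree $12\ell^3+10$ suffices in Theorem 1.** It is enough to prove Lemma 3 under the hypothesis $\delta(H)\ge6k$. We use Haxell's theorem [8]:

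> Let $(\mathcal F_v)_{v\in V}$ be finitely many finite families of sets of size at most $k$. Suppose that for every nonempty $U\subseteq V$ and every set $Z$ with $|Z|\le(2k-1)(|U|-1)$, some member of $\bigcup_{v\in U}\mathcal F_v$ is disjoint from $Z$. Then one can choose pairwise disjoint sets, one from each family.

Let $\mathcal F_v$ consist of the edge sets of the copies of $S$ rooted at $v$. Given $U$ and $Z\subseteq E(H)$ as above, repeatedly delete vertices of degree less than $k$ from $H-Z$. Let $X$ be the set of deleted vertices. Counting the edges of $H$ that meet $X$ gives $3k|X|\le |Z|+k|X|$, so $|X|<|U|$. Hence some $v\in U$ lies in a subgraph of $H-Z$ of minimum degree at least $k$. There $S$ embeds greedily with root $v$, which verifies Haxell's condition.

### 5.2 Eulerian graphs

The second theorem of [3] states that edge-connectivity 4 suffices for eulerian graphs. It is obtained by cutting up an Euler tour with no short cycles. Building on that proof, Le [11] removed the edge-connectivity hypothesis, which settled a conjecture of Häggkvist and Kriesell. Here is a direct proof of Le's theorem, with an explicit bound.

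**Theorem 5.** *Let $\ell\ge2$. Every connected graph with all degrees even and minimum degree $\delta\ge \ell^2 2^{\ell+2}$ has an Euler tour in which any $\ell$ consecutive edges form a path.*

We use the lopsided Local Lemma of Erdős and Spencer [6] in the following standard form.

> Let $(A_i)$ be finitely many events, and let $N_I$ be the event that no $A_j$ with $j\in I$ occurs. Suppose that each $i$ has a number $p_i\ge0$ and an index set $\Gamma(i)\ni i$ such that
>
> (a) $\Pr(A_i\cap N_I)\le p_i\Pr(N_I)$ whenever $I\cap\Gamma(i)=\emptyset$;
>
> (b) $\sum_{j\in\Gamma(i)}p_j\le 1/4$.
>
> Then with positive probability no $A_i$ occurs.

*Proof of Theorem 5.* An Euler tour, taken up to rotation and reversal, is determined by its *transitions*, the unordered pairs of consecutive edges. Choose a tour uniformly at random.

Consider the cycles $C=v_0v_1\dots v_r$ with $3\le r\le\ell$ and a distinguished base vertex $v_0=v_r$, taken up to reversal. Let $A_C$ be the event that the tour has the transitions of $C$ at $v_1,\dots,v_{r-1}$. We need a tour for which no $A_C$ occurs. Let $\Gamma(C)$ be the set of these cycles that share an edge with $C$, and put
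$$p_C=\prod_{j=1}^{r-1}\frac{2}{d(v_j)}.$$

*Condition (a).* Let $I$ be a set of cycles edge-disjoint from $C$. For $0\le j\le r-1$, let $\Omega_j$ be the set of tours in $N_I$ that have the transitions of $C$ at $v_1,\dots,v_j$.

Take $j\ge1$ and a tour in $\Omega_j$. It passes through $v_j$ along the two edges of $C$, say $e$ and then $f$. Choose one of its $d(v_j)/2-1$ other passages through $v_j$, say $e'$ and then $f'$, and reverse the closed segment from $f$ to $e'$. This is Kotzig's classical switch. It replaces $\{e,f\},\{e',f'\}$ by $\{e,e'\},\{f,f'\}$ and changes no other transition.

Both new transitions contain an edge of $C$, so the new tour is still in $N_I$. Hence it lies in $\Omega_{j-1}\setminus\Omega_j$. The new tour determines $e'$ and $f'$, and so determines the old tour and the chosen passage. Therefore $|\Omega_{j-1}|\ge \frac{d(v_j)}2|\Omega_j|$. Multiplying over $j$ gives (a).

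*Condition (b).* Fix an edge $xy$, a length $r$ and a position $0\le i<r$. Build the cycles with $v_i=x$ and $v_{i+1}=y$ one edge at a time, first backwards to $v_0$ and then forwards to $v_r$. Exactly one edge is chosen at each of $v_1,\dots,v_{r-1}$. A step at $v$ has at most $d(v)$ choices and contributes the factor $2/d(v)$ to $p_C$. The last step has at most one choice, since $v_r=v_0$. So the sum of $p_C$ over these cycles is at most $2^{r-2}\cdot 2/\delta$.

Summing over $i$ and $r$, the cycles through a given edge contribute at most $\ell2^\ell/\delta$. Each cycle has at most $\ell$ edges, so the sum in (b) is at most $\ell^22^\ell/\delta\le1/4$. ∎
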